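\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{main}{Theorem}
\newtheorem{maincor}[main]{Corollary}
\newtheorem*{conj*}{Conjecture}
\newtheorem*{ques*}{Question}
\theoremstyle{definition}
\newtheorem{ex}[theo]{Example}

\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\D}{\mathsf{D}}

\title{On fibrations with torus fibers and the toral rank conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Halperin's toral rank conjecture is equivalent to a statement about modules alone: if $M$ is a non-zero differential graded $\qq[t_1,\dots,t_r]$-module with finite-dimensional cohomology, then every direct summand of $\End(M)$ containing the identity has rank at least $2^r$. In particular, any such $M$ of rank less than $2^{r/2}$ yields a smooth counterexample. The conjecture is also equivalent to its special case for free actions on closed formal manifolds. The same method shows, unconditionally, that every simply-connected finite complex is a rational retract of a free $T^r$-complex with total Betti number less than $(1+\varepsilon)2^r$, for some $r$.
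\end{abstract}

\maketitle

\section*{Introduction}

This article connects a problem about fibrations with a problem about free complexes over a polynomial ring.

We begin with the topology. Amann and Kapovitch \cite{AK} studied fibrations whose fiber is formal, elliptic and has no derivations of negative degree on its cohomology. They proved that the base is then formal exactly when the total space is, and they deduced the formality of positive quaternion K\"ahler manifolds. Much of what motivated them has since been resolved. Proofs of the LeBrun--Salamon conjecture have been announced \cite{OAI,HLW}, there are non-formal compact manifolds with holonomy $\mathbf{G}_2$ and $\mathbf{Spin}(7)$ \cite{MM,Baz}, and formality is known to descend under domination \cite{MSZ}.

Their hypothesis on derivations forces the Serre spectral sequence to degenerate. The simplest formal elliptic fiber which violates it is a torus. Here formality need not pass from the base to the total space (see \cite[Section 4]{AK}), and the basic problem is already to bound the cohomology of the total space from below.

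\begin{conj*}[Halperin \cite{Hal}]
If the torus $T^r$ acts with finite isotropy groups on a finite $T^r$-complex $X\neq\emptyset$, then $\dim H^*(X;\qq)\ge 2^r$.
\end{conj*}

This is the \emph{toral rank conjecture}. The published lower bounds known to us which hold for all actions are linear in $r$; see \cite{AP,Am}. If the base $X/T^r$ is formal, the conjecture follows from Walker's theorem on Betti numbers of modules of finite length \cite{Wa}; see \cite{Us}, and \cite{AZ} for weaker formality conditions on the action. In the spirit of \cite{AK} one asks:

\begin{ques*}[Topology]
Does formality of the total space make the conjecture any easier?
\end{ques*}

We turn to the algebra. Let $R=R_r=\qq[t_1,\dots,t_r]$ with $\deg t_i=2$, and let $\D(R)$ be the derived category of $\zz$-graded differential graded (dg) $R$-modules. Call a module $M$ \emph{finite} if $\dim_\qq H(M)<\infty$. Its \emph{rank} is
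\[
\rk M=\dim_\qq H(M\otimes^{\mathbf L}_R\qq),
\]
the number of generators of its minimal free model. The Borel construction of an action as above gives a finite module of rank $\dim H^*(X;\qq)$. It was long expected that all non-zero finite modules have rank at least $2^r$. VandeBogert \cite{Va} recently proved the corresponding statement in characteristic two. Over $\qq$ it is false: Iyengar and Walker \cite{IW} found a module of rank $252$ for $r=8$. Their examples do not come from actions, for multiplicative reasons (compare \cite{RS} and Example \ref{ex:notunital}). Indeed, a module which comes from an action is a commutative and associative algebra with no cohomology in negative degrees.

\begin{ques*}[Algebra]
How much of this structure matters for the conjecture?
\end{ques*}

Our answer is that only the unit matters. A \emph{pointed} module is a module $E$ with a morphism $u\colon R\to E$. We call it \emph{unital} if
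\[
u\otimes \id\colon E\longrightarrow E\otimes^{\mathbf L}_RE
\]
has a left inverse in $\D(R)$. In other words, $E$ has some product for which $u$ is a left unit up to homotopy. We ask for no associativity, no commutativity and no restriction on degrees.

\begin{main}\label{main}
The following statements, each taken for all $r$, are equivalent.
\begin{enumerate}[(i)]
\item The toral rank conjecture.
\item The toral rank conjecture for smooth free actions on closed, simply-connected, formal manifolds.
\item Every non-zero finite unital $R_r$-module has rank at least $2^r$.
\item If $M$ is a non-zero finite $R_r$-module, then every direct summand of the module $\End(M)=\mathbf R\!\Hom_{R_r}(M,M)$ which contains the class of the identity has rank at least $2^r$.
\end{enumerate}
\end{main}

So a formal base settles the conjecture, whereas the case of a formal total space is the whole conjecture. Statement (iv) involves neither spaces nor products. It shows that the conjecture constrains \emph{all} finite modules, including those which cannot come from an action.

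\begin{maincor}\label{cor}
Let $k$ be a field of characteristic zero. Suppose that some non-exact bounded complex of finitely generated graded free $k[t_1,\dots,t_r]$-modules has homology of finite length and total rank less than $2^{r/2}$. Then some torus $T^s$ acts smoothly and freely on a closed, simply-connected, formal manifold whose total Betti number is less than $2^s$.
\end{maincor}

The quantity $2^{r/2}$ is the order of magnitude which Buchweitz, Greuel and Schreyer \cite{BGS} conjectured for matrix factorizations of isolated hypersurface singularities in $r$ variables. Any proof of Halperin's conjecture thus proves the analogue of their bound for graded complexes. We stress that we do not decide the toral rank conjecture itself; the complexes of \cite{IW} are too large for Corollary \ref{cor} to apply.

Those complexes do have an unconditional topological consequence. For a finite complex $Y$, the product of $Y$ with $r$ high-dimensional odd spheres carries a free $T^r$-action and has total Betti number $2^r\dim H^*(Y)$. The factor $\dim H^*(Y)$ can be replaced by $1+\varepsilon$.

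\begin{main}\label{flex}
Let $Y$ be a simply-connected finite complex, $n\geq 1$ and $\varepsilon>0$. For some $r$ there are a principal $T^r$-bundle $X\to B$ of simply-connected finite complexes and a map $B\to Y_\qq$ such that $H^i(Y)\to H^i(X)$ is an isomorphism for $i\le n$ and
\[
\dim H^*(X)<(1+\varepsilon)\,2^r.
\]
\end{main}

The proofs rest on two constructions, both of which enlarge the torus. The first makes a unital module commutative. It adapts Burklund's obstruction argument for multiplications on Moore spectra \cite{Bu}, in such a way that on the $m$-th external power the rank grows only by a factor polynomial in $m$. The second shows that square-zero extensions can be performed at almost no cost in rank, by tensoring their kernels with Iyengar--Walker modules in new variables. It gives Theorem \ref{flex}, and it also removes cohomology in negative degrees.

\medskip
\noindent\textbf{Structure of the article.}
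Section \ref{sec1} contains the topology, including the reduction to formal manifolds. Section \ref{sec2} provides the tools on dg modules. The two constructions and the proofs of the main results occupy Section \ref{sec3}. Section \ref{sec4} gives counterexamples to some natural stronger statements.

\medskip
\noindent\textbf{Throughout, coefficients are rational, and modules and algebras are differential $\zz$-graded. Algebras are associative and have a unit unless stated otherwise. The symbol $\otimes$ denotes the derived tensor product over the polynomial ring at hand. The symbol $\boxtimes$ denotes the tensor product over $\qq$, which takes an $R_r$-module and an $R_s$-module to an $R_{r+s}$-module.}

\section{Torus actions}\label{sec1}

The passage from actions to algebras is classical; see \cite{AP} or \cite[Chapter 7]{FOT}.

\begin{theo}\label{borel}
Let $T^r$ act with finite isotropy groups on a finite $T^r$-complex $X$. The polynomial forms on the Borel construction form a finite commutative $R_r$-algebra of rank $\dim H^*(X)$.
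\end{theo}

For the converse, call a pointed module \emph{simply-connected} if the cone of $u$ has no cohomology in degrees $\le 1$. Algebras are pointed by their unit.

\begin{lemma}\label{realize}
Let $A$ be a finite, simply-connected, commutative $R_r$-algebra. There is a principal $T^r$-bundle $X\to B$ of simply-connected finite complexes such that $A$ is a model of $B$ and $A\otimes\qq$ is a model of $X$. In particular, $\dim H^*(X)=\rk A$.
\end{lemma}

\begin{proof}
We have $H^{\le 1}(A)=\qq\cdot 1$, and the $t_i$ are linearly independent in $H^2(A)$. The usual construction of a minimal Sullivan model uses only these conditions on cohomology, so it applies to $A$. The model is realized by a simply-connected finite complex $B$; see \cite{FHT}. The integral classes in the span of the $t_i$ form a direct summand of $H^2(B;\zz)$. Take a basis of it as the Euler classes of $X\to B$. Then $X$ is simply-connected, and the Koszul complex of $t_1,\dots,t_r$ on $A$ is a model of $X$.
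\end{proof}

\begin{prop}\label{formal}
Let $X\to B$ be a principal $T^r$-bundle of simply-connected finite complexes, and let $b=\dim H^*(X)$. For every $m\ge1$, the torus $T^{rm}$ acts smoothly and freely on a closed, simply-connected, formal manifold with total Betti number at most $2mb^{m+1}$.
\end{prop}

\begin{proof}
The join $W=X*X$ carries the free diagonal action and contains $X$ as one end. Define free $T^{rm}$-spaces $Z_m\subseteq W^m$ by
\[
Z_1=W,\qquad Z_m=(Z_{m-1}\times X)\cup_{X^m}(X^{m-1}\times W).
\]
The quotient $Z_m/X^m$ is a wedge of $m$ copies of $(W/X)\wedge X^{m-1}_+$, and $\dim H^*(W,X)\le b(b-1)$. Hence $\dim H^*(Z_m)\le mb^{m+1}$.

The inclusion $X\to W$ is null-homotopic. Contracting one coordinate after another, we see that $X^m\to Z_m$ is null-homotopic too. We now use an argument of Grbi\'c and Theriault \cite{GT}. In the union defining $Z_m$ we may replace the pairs $(Z_{m-1},X^{m-1})$ and $(W,X)$ by $(CX^{m-1}\vee Z_{m-1},X^{m-1})$ and $(CX\vee W,X)$, the wedges being taken at the cone points. The union then consists of $X^{m-1}*X$, with $Z_{m-1}\times X$ and $X^{m-1}\times W$ attached along the two ends of the join. Both ends are null-homotopic in the join, so
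\[
Z_m\simeq (X^{m-1}*X)\vee(Z_{m-1}\wedge X_+)\vee(X^{m-1}_+\wedge W).
\]
By induction $Z_m$ is a simply-connected suspension, and hence formal.

The orbit space of $Z_m$ is homotopy equivalent to a finite complex, of dimension $d$, say. Take a smooth regular neighborhood of this complex in $\mathbb R^{N+1}$ with $N$ large, and let $V\simeq Z_m$ be the corresponding principal bundle over it. The torus acts smoothly and freely on $\partial V$. The inclusion $\partial V\to V$ is $(N-d)$-connected, so $\partial V$ is simply-connected. Lefschetz duality gives $\dim H^*(\partial V)\le 2\dim H^*(V)$.

Fern\'andez and Mu\~noz \cite[Theorem 3.1]{FM} proved that a closed orientable manifold of dimension $2s+1$ or $2s+2$ is formal if it is $s$-formal. This means that the generators of degree $\le s$ of its minimal model split as $C\oplus C'$, where the differential is zero on $C$ and injective on $C'$, and where every closed element of $C'\cdot\Lambda(C\oplus C')$ is exact in the full model. The formal space $V$ has this property for all $s$. If $N$ is large, the map from the minimal model of $V$ to that of $\partial V$ identifies the subalgebras generated in degrees $\le\frac12\dim\partial V$. So $\partial V$ inherits the property for the required $s$, and it is formal.
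\end{proof}

\section{Differential graded modules}\label{sec2}

\subsection{Finite modules}

Write $\inf M$ for the lowest degree in which $H(M)$ is non-zero. If $\inf M>-\infty$, then $M$ has a minimal semifree model, that is, one whose differential vanishes modulo $(t_1,\dots,t_r)$. Its generators of lowest degree are cocycles and are not exact. Therefore
\begin{equation}\label{inf}
\inf M=\inf(M\otimes\qq).
\end{equation}
If $M\ne0$ is finite, projection to such a generator gives an exact triangle
\begin{equation}\label{triangle}
M'\longrightarrow M\longrightarrow\qq[-\inf M],\qquad \dim H(M')=\dim H(M)-1.
\end{equation}
Since $\rk\qq=2^r$, it follows that finite modules have finite rank. The rank is subadditive on triangles and multiplicative under $\otimes$ and $\boxtimes$. The tensor product of a finite module and a free module of finite rank, with any differential, is finite.

\begin{lemma}\label{ghost}
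Let $\varphi_1,\dots,\varphi_\ell$ be composable morphisms in $\D(R)$ with $H(\varphi_i\otimes\qq)=0$. If $\dim H(K)\le\ell$, then $(\varphi_\ell\cdots\varphi_1)\otimes K=0$.
\end{lemma}

\begin{proof}
The morphism $\varphi_1\otimes\qq$ vanishes in $\D(\qq)$, hence in $\D(R)$. Choose $K'\to K$ as in \eqref{triangle}. Then $\varphi_1\otimes K$ factors through the tensor product of the target of $\varphi_1$ with $K'$. Now apply induction to $K'$.
\end{proof}

\begin{lemma}\label{fitting}
Let $\theta$ be an endomorphism in $\D(R)$ of a finite module $S$. There is a polynomial $P$ with $P(0)=0$ and $P(1)=1$ such that $P(\theta)$ is the projection onto a direct summand. This summand contains every class fixed by $\theta$.
\end{lemma}

\begin{proof}
The endomorphism ring of $S$ is finite-dimensional. So $\theta$ is annihilated by a polynomial $(x-1)^ag(x)$ with $a\ge1$ and $g(1)\ne0$. Choose $P\equiv1$ modulo $(x-1)^a$ and $P\equiv0$ modulo $xg(x)$. Then $P(\theta)$ is idempotent, and idempotents split in $\D(R)$.
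\end{proof}

\subsection{Unital modules}

Algebras are unital modules, and external products of unital modules are unital.

\begin{lemma}\label{unital}
Let $(E,u)$ be a finite unital module.
\begin{enumerate}[(a)]
\item A direct summand of $E$ through which $u$ factors is unital.
\item If $E\ne0$, then $u$ is non-zero in $H(E\otimes\qq)$. So $u$ is represented by a basis element $1$ of the minimal model.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mu$ be a left inverse of $u\otimes\id$. If $i$ and $p$ are the inclusion of the summand and the projection onto it, then $p\mu(i\otimes i)$ proves (a). If $u\otimes\qq=0$, then the identity of $E\otimes\qq$ vanishes, so $E=0$ by \eqref{inf}. This proves (b).
\end{proof}

\subsection{The Iyengar--Walker modules}

We need the examples of \cite{IW} at arbitrarily large scales. Fix $l\ge1$, write $R'=R_{8l}=\qq[y_1,\dots,y_{8l}]$, and put
\[
Q(N)=R'/(y_1^N,\dots,y_{8l}^N).
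\]
The Koszul resolution shows that $\rk Q(N)=256^l$ and $\inf\cone(R'\to Q(N))=2N-1$.

\begin{lemma}\label{IW}
For every $N\geq 1$ there are $N'\ge N$, a finite-dimensional dg $Q(N')$-module $M$ and strictly $Q(N')$-linear chain maps
\[
Q(N')\longrightarrow M\longrightarrow Q(N)
\]
whose composite is the projection, such that $M$ has rank $252^l$ over $R'$ and $\inf\cone(R'\to M)\ge2N-1$.
\end{lemma}

\begin{proof}
First let $l=1$. Let $K=R'\otimes_\qq\Lambda(e_1,\dots,e_8)$ with $de_i=y_i^N$, and let $\partial_i=\partial/\partial e_i$. The operator $\omega=\sum_{j=1}^4\partial_{2j-1}\partial_{2j}$ commutes with $d$. Put
\[
L=K\oplus xK,\qquad \deg x=4N-1,\qquad d(a+xb)=da+x(\omega a-db).
\]
This is a finite module. By the Lefschetz property of the exterior algebra, $\omega\colon\Lambda^j\to\Lambda^{j-2}$ is surjective for $j\le5$ and injective for $j\ge5$. Its total kernel and cokernel thus both have dimension $\binom84+\binom83=126$, and $\rk L=252$. The generator $1$ is a cocycle, all other generators have degree at least $2N-1$, and $L\to K\to Q(N)$ sends $1$ to $1$. For general $l$, replace $L$ by $L^{\boxtimes l}$.

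Choose $D$ larger than the top degrees of $H(L)$ and $Q(N)$, and a complement $C$ of the cocycles in $L^D$. Then $C\oplus L^{>D}$ is an acyclic submodule which maps to zero in $Q(N)$. Let $M$ be the quotient of $L$ by it, and take $N'\geq N$ with $2N'>D$.
\end{proof}

\subsection{Weights and non-commutative forms}

A \emph{weighted} module has a decomposition $X=\bigoplus_sX^{(s)}$ as a graded module, and its differential has the form $d_0+d_1$, where $d_i$ raises the weight $s$ by $i$. The modules $(X^{(s)},d_0)[s]$ and the maps $d_1$ then form a cochain complex $[X]$ in the additive category $\D(R)$.

\begin{lemma}\label{weights}
Let $C$ be a weighted complex with finitely many weights, and suppose that $H(H(C,d_0),d_1)$ vanishes in weights $\ge s$. Then every cocycle of weight $\ge s$ is the differential of an element of weight $\ge s-1$.
\end{lemma}

\begin{proof}
The lowest component of the cocycle, of weight $w\ge s$, defines a $d_1$-cocycle in $H(C,d_0)$. So it equals $d_1a+d_0b$, where $a$ has weight $w-1$, $d_0a=0$, and $b$ has weight $w$. Subtracting $d(a+b)$ raises the lowest weight. Repeat this.
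\end{proof}

Let $E$ be a semifree module with a cocycle $1$ of degree zero as a basis element, such that $\bar E=E/R$ is semifree. Define a weighted module by
\[
\Omega=\bigoplus_{i\ge0}\Omega^{(i)},\qquad \Omega^{(i)}=E\otimes\bar E[-1]^{\otimes i}.
\]
Here $d_0$ is induced by the differential of $E$. Writing elements as $a_0\,\delta a_1\cdots\delta a_i$, the map $d_1$ sends this element to $1\cdot\delta a_0\,\delta a_1\cdots\delta a_i$. If $E$ is an algebra, then $\Omega$ is the algebra of non-commutative differential forms \cite{CQ}, and weights add under multiplication. Put $\Omega_q=\Omega/\Omega^{(\ge q)}$, so that $\Omega_1=E$.

\begin{lemma}\label{transition}
If $1$ is non-zero in $H(E\otimes\qq)$, then for $q\geq1$ the projection $\Omega_{q+1}/R\to\Omega_q/R$ induces zero on $H(-\otimes\qq)$.
\end{lemma}

\begin{proof}
By hypothesis the complex $E\otimes\qq$ splits as $\qq\oplus U$ with $U=\bar E\otimes\qq$. So, up to shifts, $(\Omega/R)\otimes\qq$ is the direct sum over $i\ge1$ of the cones of the identity maps of $U^{\otimes i}$. The $i$-th cone lies in weights $i-1$ and $i$. Hence all cohomology of $(\Omega_{q+1}/R)\otimes\qq$ is represented in weight $q$, and the projection kills this weight.
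\end{proof}

\section{Proof of the main results}\label{sec3}

We first make a unital module commutative. Recall that a $C_\infty$-structure is an $A_\infty$-structure whose operations $m_n$, $n\ge2$, vanish on shuffle products. We use the standard rectification theorem \cite[Sections 11.4 and 13.1]{LV}: a semifree $R$-module with an $R$-linear $C_\infty$-structure admits a quasi-isomorphism of modules, multiplicative on cohomology, to a non-unital commutative $R$-algebra. The bar--cobar construction which proves this works over $R$ as over a field, since $R$ contains $\qq$.

\begin{prop}\label{commutative}
Let $E$ be a non-zero finite unital $R_r$-module of rank $b$. For every $m\ge1$ there is a non-zero finite commutative $R_{rm}$-algebra of rank at most $m^2b^{m+2}$. It is simply-connected if $E$ is.
\end{prop}

\begin{proof}
Take $E$ minimal, with $u$ represented by a basis element $1$. Write $R=R_{rm}$ and put
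\[
F=E^{\boxtimes m},\qquad W=\Omega^{\boxtimes m},\qquad A=W/W^{(\ge3)},\qquad\bar A=A/R,
\]
where $W$ carries the total weight. The number of generators of $A$ is
\[
b^m\Bigl(1+m(b-1)+\tbinom{m+1}{2}(b-1)^2\Bigr)\le m^2b^{m+2}.
\]
Each term of $[A]$ has the form $F\otimes L$ with $L$ free of finite rank, so $A$ is finite. The class of $1$ is non-zero in $H(A\otimes\qq)$, as the projection $A\to F$ shows. If $E$ is simply-connected, all other generators of $A$ have degree at least $2$. It remains to put a commutative structure with unit $1$ on $A$.

\smallskip
\noindent\emph{Step 1. The weighted complex $C_n=\Hom_R(\bar A^{\otimes n},A)$ satisfies}
\begin{equation}\label{vanishing}
H(H(C_n,d_0),d_1)=0\quad\text{in weights}>2-2n.
\end{equation}

The complex $[\Omega]$ is spliced from the exact triangles
\[
\bar E^{\otimes i}\longrightarrow E\otimes\bar E^{\otimes i}\longrightarrow\bar E^{\otimes(i+1)}.
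\]
Since $E$ is unital, they split after tensoring with $E$. So $E\to E\otimes[\Omega]$ is a homotopy equivalence of cochain complexes in $\D(R_r)$. Its external power $F\to F\otimes[W]$ is then a homotopy equivalence as well. This map is termwise split injective, so its cokernel $F\otimes[W/R]$ is contractible. As idempotents split, the cokernel is a direct sum of two-term complexes given by identity maps. Discarding the weights $\ge3$, we find that $F\otimes[\bar A]$ is homotopy equivalent to a single object in weight $2$. Therefore $F^{\otimes n}\otimes[\bar A]^{\otimes n}$ is homotopy equivalent to a single object in weight $2n$.

Let $J=F\otimes L$ be a term of $[A]$. Since $F$ is unital, $J\to F\otimes J$ has a left inverse $\mu$. Restriction along the unit, $\Ext_R^*(F\otimes X,J)\to\Ext_R^*(X,J)$, then has the section $f\mapsto\mu(\id\otimes f)$, which is natural in $X$. Applying this $n$ times shows that the complex $\Ext_R^*([\bar A]^{\otimes n},J)$ is a retract of $\Ext_R^*(F^{\otimes n}\otimes[\bar A]^{\otimes n},J)$. So it has cohomology only where the source has weight $2n$.

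Finally, $(H(C_n,d_0),d_1)$ is the total complex of $\Ext_R^*([\bar A]^{\otimes n},[A])$, and the terms of $[A]$ have weights $0$, $1$ and $2$. This proves \eqref{vanishing}.

\smallskip
\noindent\emph{Step 2. There is a $C_\infty$-structure on $A$ with strict unit $1$ in which $m_n$ has weight $\ge3-2n$.}

Call a cochain $A^{\otimes n}\to A$ \emph{normalized} if it vanishes whenever one argument is $1$, that is, if it lies in $C_n$. The normalized cochains which vanish on shuffles form a direct summand of $C_n$ as a weighted complex, because they are cut out by an idempotent in the rational group algebra of the symmetric group. So \eqref{vanishing} and Lemma \ref{weights} give the following.
\begin{itemize}
\item[$(*)$] A normalized cocycle of arity $n$ and weight $\ge4-2n$ which vanishes on shuffles has a normalized primitive of weight $\ge3-2n$ which vanishes on shuffles.
\end{itemize}

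Let $m'$ be the graded commutative product on $A$ for which $1$ is a unit and all products of other basis elements vanish. Its differential is normalized and has weight $\ge0$. Subtracting a primitive given by $(*)$ yields a commutative chain map $m_2$ of weight $\ge-1$ with strict unit $1$.

Let $n\ge3$, and suppose that $m_2,\dots,m_{n-1}$ have been constructed, with $m_i$ normalized for $i\geq3$. The $A_\infty$-relation in arity $n$ requires $-m_n$ to be a primitive of
\[
o_n=\tfrac12\sum_{\substack{i+j=n+1\\ i,j\ge2}}[m_i,m_j],
\]
where the bracket is the Gerstenhaber bracket. The relations of lower arity and the Jacobi identity show that $o_n$ is a cocycle. It vanishes on shuffles, since this property is preserved by the bracket. It is also normalized. For $n=3$ it is the associator of $m_2$. For $n\ge4$, the terms of $[m_2,m_{n-1}]$ which survive the insertion of $1$ cancel in pairs, as in the normalized Hochschild complex, and the other brackets involve normalized cochains only. The weight of $o_n$ is at least
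\[
(3-2i)+(3-2j)=4-2n.
\]
So $(*)$ provides $m_n$.

\smallskip
\noindent\emph{Step 3. Rectification.}
Let $A\to A'$ be a rectification to a non-unital commutative $R$-algebra, and let $z\in A'$ be the image of $1$. We have $H(R\oplus A')\cong R\times H(A')$ as rings, and $[z]$ is the idempotent $(0,1)$. Since localization is exact, $A'\to(R\oplus A')[z^{-1}]$ is a quasi-isomorphism, and it takes $[z]$ to the unit. Its target is the required algebra.
\end{proof}

The second construction performs a sequence of square-zero extensions. In the resulting rank the initial algebra is counted with the factor $2^{8l}$ of the new variables, but the kernels only with the smaller factor $252^l$.

\begin{prop}\label{thicken}
Let $A=A_n\to\dots\to A_0$, $n\geq 1$, be surjections of finite $R_r$-algebras whose kernels $J_j\subseteq A_j$ satisfy $J_j^2=0$. Let $l\ge1$, $c\in\zz$ and $R'=R_{8l}$. There are a finite $R_{r+8l}$-algebra $S$, commutative if $A$ is, a finite simply-connected pointed $R'$-module $M$, an algebra map $\alpha\colon A\boxtimes R'\to S$, and module maps
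\[
J_n\boxtimes M\xrightarrow{\ \iota\ }S\xrightarrow{\ \pi\ }A\boxtimes M
\]
with the following properties.
\begin{enumerate}[(a)]
\item $\rk S\le256^l\rk A_0+252^l\sum_{j=1}^n\rk J_j$.
\item The map $\pi\iota$ is the inclusion, and $\pi\alpha$ is induced by $R'\to M$.
\item The cones of $\alpha$ and $\pi$ have no cohomology in degrees $<c$.
\end{enumerate}
\end{prop}

\begin{proof}
Start with a large number $N\geq2$ and apply Lemma \ref{IW} $n$ times, working from right to left. This gives maps
\[
Q_1\to M_1\to Q_2\to M_2\to\dots\to Q_n\to M_n\to Q_{n+1}=Q(N).
\]
Here each $Q_j$ has the form $Q(N_j)$ with $N_j\ge N$, and $M_j$ is a $Q_j$-module.

We construct algebras $S_j$ and algebra maps
\begin{equation}\label{stage}
A_j\boxtimes R'\xrightarrow{\ \alpha_j\ }S_j\longrightarrow A_j\boxtimes Q_{j+1}
\end{equation}
whose composite is the projection. Put $S_0=A_0\boxtimes Q_1$.

For $j\ge1$, form the trivial square-zero extension of $A_j\boxtimes Q_j$ by the bimodule $J_j\boxtimes M_j$. Let $C_j$ be the quotient in which each element of $J_j\boxtimes Q_j$ is identified with its image in $J_j\boxtimes M_j$. These relations form a differential ideal, because $Q_j\to M_j$ is $Q_j$-linear and $J_j^2=0$. So $C_j$ is an algebra. It maps onto $A_{j-1}\boxtimes Q_j$ with kernel $J_j\boxtimes M_j$. There are also natural module maps
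\[
A_j\boxtimes Q_j\longrightarrow C_j\longrightarrow A_j\boxtimes M_j\longrightarrow A_j\boxtimes Q_{j+1}.
\]
The first of them is an algebra map. So is the composite of the last two, since $M_j\to Q_{j+1}$ is $Q_j$-linear and $J_j^2=0$. Define
\[
S_j=S_{j-1}\times_{A_{j-1}\boxtimes Q_j}C_j .
\]
The map $\alpha_j$ has the components $A_j\boxtimes R'\to A_{j-1}\boxtimes R'\to S_{j-1}$ and $A_j\boxtimes R'\to C_j$. The second map in \eqref{stage} is the one through $C_j$. There is an exact sequence
\begin{equation}\label{layers}
0\longrightarrow J_j\boxtimes M_j\longrightarrow S_j\longrightarrow S_{j-1}\longrightarrow0,
\end{equation}
and $\alpha_j$ restricts to the natural map $J_j\boxtimes R'\to J_j\boxtimes M_j$.

Put $S=S_n$, $M=M_n$ and $\alpha=\alpha_n$. Let $\iota$ be the inclusion in \eqref{layers}, and let $\pi$ be the composite $S\to C_n\to A\boxtimes M$. Then (b) is clear. Finiteness and (a) follow from \eqref{layers}. The cone of $\alpha$ is an iterated extension of the modules
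\[
A_0\boxtimes\cone(R'\to Q_1)\qquad\text{and}\qquad J_j\boxtimes\cone(R'\to M_j),
\]
and the cone of $\pi\alpha$ is $A\boxtimes\cone(R'\to M)$. In each of these products the first factor is fixed and finite, while the second has $\inf\ge2N-1$. Hence (c) holds once $N$ is large.
\end{proof}

We now use this to remove cohomology in negative degrees.

\begin{prop}\label{connect}
Let $E$ be a non-zero finite commutative $R_r$-algebra, and let $\varepsilon>0$. For all large $l$ there is a finite, simply-connected, unital $R_{r+8l}$-module of rank at most $2^{8l}(\rk E+\varepsilon)$.
\end{prop}

\begin{proof}
Write $R=R_r$. Replacing $E$ by a semifree commutative $R$-algebra \cite{Hi}, we may assume that $E$ and $E/R$ are semifree modules. Choose $N\ge2$ and $h_i\in E$ with $dh_i=t_i^N$. Let $K=R\otimes_\qq\Lambda(e_1,\dots,e_r)$ be the Koszul algebra with $de_i=t_i^N$. It is finite and simply-connected. Put $q=\dim H(K)+1$ and consider the surjections of finite algebras
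\begin{equation}\label{tower}
K\otimes\Omega_{2q}\to K\otimes\Omega_q\to K\otimes\Omega_{q-1}\to\dots\to K\otimes E\to\dots\to E .
\end{equation}
For the last part, note that $K\otimes E$ is the exterior algebra over $E$ on the cocycles $e_i-h_i$; we divide these out one at a time. All kernels in \eqref{tower} have square zero. Denote the first map by $p\colon A\to A'$, the inclusion of its kernel by $j\colon J\to A$, and the natural maps from $K$ by $\kappa\colon K\to A$ and $\kappa'\colon K\to A'$.

By Lemmas \ref{ghost}, \ref{unital}(b) and \ref{transition}, both of the maps
\[
A/K\longrightarrow A'/K\longrightarrow(K\otimes E)/K
\]
vanish in $\D(R)$. The vanishing of the first shows that $p=\kappa'\sigma$ for some $\sigma\colon A\to K$ in $\D(R)$. The connecting morphism $A'/K\to K[1]$ factors through the second, so $\kappa'$ is split injective. From $\kappa'\sigma\kappa=\kappa'$ we now get $\sigma\kappa=\id$. Thus $e=\kappa\sigma$ is an idempotent on $A$ with image $K$. It fixes the unit, and $p(1-e)=0$. It follows that
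\[
1-e=j\rho\qquad\text{for some }\rho\colon A\to J.
\]
After replacing $\rho$ by $\rho(1-e)$, we may assume that $\rho$ kills the unit.

Apply Proposition \ref{thicken} to \eqref{tower} with $c=2$. Since $252<256$, we have $\rk S\le256^l(\rk E+\varepsilon)$ for large $l$. Consider the endomorphism
\[
\theta=\id-\iota\,(\rho\boxtimes\id_M)\,\pi
\]
of the module $S$. By Proposition \ref{thicken}(b), it fixes the unit and satisfies $\pi\theta=(e\boxtimes\id)\pi$. Let $S'$ be the image of the idempotent $P(\theta)$ from Lemma \ref{fitting}. It contains the unit of the algebra $S$, so it is unital by Lemma \ref{unital}(a). Moreover $\rk S'\le\rk S$.

Since $e$ is idempotent, $P(0)=0$ and $P(1)=1$, we have
\[
\pi P(\theta)=(e\boxtimes\id)\pi .
\]
By Proposition \ref{thicken}(c) and \eqref{inf}, the map $\pi$ is injective on $H^{\le1}(-\otimes\qq)$. It therefore embeds $H^{\le1}(S'\otimes\qq)$ in $H^{\le1}((K\boxtimes M)\otimes\qq)=\qq\cdot1$, and it takes the unit to $1$. So the cone of the unit of $S'$ has no cohomology in degrees $\le1$ after tensoring with $\qq$. By \eqref{inf}, the module $S'$ is simply-connected.
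\end{proof}

\begin{proof}[\textsc{Proof of Theorem \ref{main}}]
Statement (iii) implies (i) by Theorem \ref{borel}, and (i) contains (ii).

To see that (ii) implies (iii), call a non-zero finite $R_r$-module \emph{small} if its rank is less than $2^r$. If $b<2^r$, then both $m^2b^{m+2}$ and $2mb^{m+1}$ are less than $2^{rm}$ for large $m$. Suppose that there is a small unital module. Increasing the number of variables at each step, we obtain in turn
\begin{itemize}
\item a small commutative algebra, by Proposition \ref{commutative};
\item a small simply-connected unital module, by Proposition \ref{connect} with $\varepsilon<1$;
\item a small simply-connected commutative algebra, by Proposition \ref{commutative} again.
\end{itemize}
Lemma \ref{realize} and Proposition \ref{formal} turn this last algebra into a counterexample to (ii).

If $M\ne0$ is finite, then $\End(M)$ is a finite algebra whose unit is non-zero in cohomology. So (iii) implies (iv) by Lemma \ref{unital}(a). Conversely, assume (iv), and let $(E,u)$ be non-zero, finite and unital. The adjoint $\lambda\colon E\to\End(E)$ of a left inverse of $u\otimes\id$ sends $u$ to the identity. Evaluation at $u$ is a map $\nu\colon\End(E)\to E$ which sends the identity to $u$. Lemma \ref{fitting}, applied to $\lambda\nu$, gives a summand of $\End(E)$ containing the identity. The projection $P(\lambda\nu)$ onto it factors through $E$, since $P(0)=0$. So this summand has rank at most $\rk E$, and (iv) gives $\rk E\ge2^r$.
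\end{proof}

\begin{proof}[\textsc{Proof of Corollary \ref{cor}}]
We may take the complex to be minimal, of total rank $b<2^{r/2}$. Some power of each $t_i$ acts null-homotopically on it. The differential and these homotopies are defined over a finitely generated $\qq$-subalgebra of $k$. Reducing modulo a maximal ideal of this subalgebra, we obtain a minimal complex of rank $b$ over a number field $k_0$, again with homology of finite length.

Take its $m$-th external power over $k_0$, restrict scalars to $\qq$, and grade it by twice the internal degree minus the homological degree. The result is a non-zero finite $R_{rm}$-module $M$ of rank $[k_0:\qq]\,b^m$. For large $m$,
\[
\rk\End(M)=[k_0:\qq]^2\,b^{2m}<2^{rm}.
\]
So statement (iv) of Theorem \ref{main} fails, and with it statement (ii).
\end{proof}

\begin{proof}[\textsc{Proof of Theorem \ref{flex}}]
Truncating the minimal model of $Y$ gives a finite-dimensional commutative model $A$ in non-negative degrees, with $A^0=\qq$ and $A^1=0$. The quotients $A_j=A/A^{>j}$ form a sequence of square-zero extensions of $A_0=\qq$. Apply Proposition \ref{thicken} over $R_0=\qq$ with $c=n+1$, and put $r=8l$. We obtain a finite, simply-connected, commutative $R_r$-algebra $S$ with
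\[
\rk S\le 2^r\Bigl(1+\bigl(\tfrac{252}{256}\bigr)^l\dim A\Bigr).
\]
This is less than $(1+\varepsilon)2^r$ for large $l$. Let $X\to B$ be given by Lemma \ref{realize}. The algebra map $A\to S$ is realized by a map $B\to Y_\qq$. The composite $X\to Y_\qq$ is modelled by $\alpha\otimes\qq\colon A\to S\otimes\qq$. By \eqref{inf}, the cone of this map has no cohomology in degrees $\le n$.
\end{proof}

\section{Counterexamples}\label{sec4}

We close by showing that several natural strengthenings of the statements in Theorem \ref{main} are false. First, the unit cannot be omitted from (iii), and the known examples of small rank have none.

\begin{ex}\label{ex:notunital}
Let $L$ be the module from the proof of Lemma \ref{IW} with $l=N=1$. It has rank $252<2^8$, and $H(L)$ is a copy of $\qq$ in each of the degrees $0$ and $3$. So the variables $y_i$ annihilate $H(L)$. If a shift of $L$ were unital, each $y_i$ would kill the unit and would therefore act as zero on $L$ in $\D(R_8)$. Then $L$ would be a summand of its tensor product with the Koszul complex on the $y_i$. This would make $L$ a sum of shifts of $\qq$, and its rank would be divisible by $256$.
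\end{ex}

For the fibrations of \cite{AK}, the cohomology of the total space has dimension $\dim H^*(F)\cdot\dim H^*(B)$. For a torus bundle one may hope that at least the classes of the base which survive in the total space each contribute $2^r$.

\begin{ex}
The inequality
\[
\dim H^*(X)\ \ge\ \gamma\cdot2^r\cdot\dim\operatorname{im}\bigl(H^*(X/T^r)\to H^*(X)\bigr)
\]
fails for free actions, whatever the constant $\gamma>0$. Indeed, in Theorem \ref{flex} take $\varepsilon=1$, $\dim H^*(Y)>2/\gamma$ and $n\ge\dim Y$. The image then contains $H^*(Y)$, while $\dim H^*(X)<2^{r+1}$.
\end{ex}

The standard examples with total Betti number exactly $2^r$ are products of odd spheres, which are formal and elliptic. No bound of the form $(1+\varepsilon)2^r$ forces either property.

\begin{ex}
If $n>\dim Y$ in Theorem \ref{flex}, then $X_\qq\to Y_\qq$ has a homotopy section. So $Y$ is a rational retract both of $X$ and of $X/T^r$. Choose $Y$ non-formal and rationally hyperbolic. Retracts of formal spaces are formal \cite[Example 2.88]{FOT}, and retracts of elliptic spaces are elliptic. We thus obtain free actions with $\dim H^*(X)<(1+\varepsilon)2^r$ for which the total space and the base are both non-formal and hyperbolic.
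\end{ex}

In view of Corollary \ref{cor}, a natural next problem is to determine the infimum of $(\rk M)^{1/r}$ over all $r\geq1$ and all non-zero finite $R_r$-modules $M$. It is less than $2$ by \cite{IW}, and the toral rank conjecture requires it to be at least $\sqrt2$.

\begin{thebibliography}{MSZ23}

\bibitem[AP93]{AP} C.~Allday and V.~Puppe, \emph{Cohomological methods in transformation groups}, Cambridge University Press, 1993.

\bibitem[Ama12]{Am} M.~Amann, \emph{Cohomological consequences of (almost) free torus actions}, arXiv:1204.6276.

\bibitem[AK12]{AK} M.~Amann and V.~Kapovitch, \emph{On fibrations with formal elliptic fibers}, Adv. Math. 231 (2012), 2048--2068.

\bibitem[AZ23]{AZ} M.~Amann and L.~Zoller, \emph{The toral rank conjecture and variants of equivariant formality}, J. Math. Pures Appl. 173 (2023).

\bibitem[Baz26]{Baz} Y.~Bazaikin, \emph{A compact nonformal manifold with holonomy $\mathrm{Spin}(7)$}, arXiv:2611.29751.

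\bibitem[BGS87]{BGS} R.-O.~Buchweitz, G.-M.~Greuel and F.-O.~Schreyer, \emph{Cohen--Macaulay modules on hypersurface singularities II}, Invent. Math. 88 (1987), 165--182.

\bibitem[Bur22]{Bu} R.~Burklund, \emph{Multiplicative structures on Moore spectra}, arXiv:2203.14787.

\bibitem[CQ95]{CQ} J.~Cuntz and D.~Quillen, \emph{Algebra extensions and nonsingularity}, J. Amer. Math. Soc. 8 (1995), 251--289.

\bibitem[FHT01]{FHT} Y.~F\'elix, S.~Halperin and J.-C.~Thomas, \emph{Rational homotopy theory}, Springer, 2001.

\bibitem[FOT08]{FOT} Y.~F\'elix, J.~Oprea and D.~Tanr\'e, \emph{Algebraic models in geometry}, Oxford University Press, 2008.

\bibitem[FM05]{FM} M.~Fern\'andez and V.~Mu\~noz, \emph{Formality of Donaldson submanifolds}, Math. Z. 250 (2005), 149--175.

\bibitem[GT07]{GT} J.~Grbi\'c and S.~Theriault, \emph{The homotopy type of the complement of a coordinate subspace arrangement}, Topology 46 (2007), 357--396.

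\bibitem[Hal85]{Hal} S.~Halperin, \emph{Rational homotopy and torus actions}, in: Aspects of topology, London Math. Soc. Lecture Note Ser. 93, 1985, 293--306.

\bibitem[Hin97]{Hi} V.~Hinich, \emph{Homological algebra of homotopy algebras}, Comm. Algebra 25 (1997), 3291--3323.

\bibitem[HLW26]{HLW} Z.~Hu, K.~Liu and X.~Wan, \emph{Transverse rational curves and the LeBrun--Salamon conjecture}, arXiv:2610.10410.

\bibitem[IW18]{IW} S.~B.~Iyengar and M.~E.~Walker, \emph{Examples of finite free complexes of small rank and small homology}, Acta Math. 221 (2018), 143--158.

\bibitem[LV12]{LV} J.-L.~Loday and B.~Vallette, \emph{Algebraic operads}, Springer, 2012.

\bibitem[Mar24]{MM} L.~Mart\'in-Merch\'an, \emph{Compact holonomy $\mathrm G_2$ manifolds need not be formal}, arXiv:2409.04362.

\bibitem[MSZ23]{MSZ} A.~Milivojevi\'c, J.~Stelzig and L.~Zoller, \emph{Formality is preserved under domination}, arXiv:2306.12364.

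\bibitem[Ope26]{OAI} OpenAI, \emph{Contact Fano manifolds and the LeBrun--Salamon conjecture}, preprint, 2026, github.com/openai/math.

\bibitem[RS22]{RS} H.~R\"uping and M.~Stephan, \emph{Multiplicativity and nonrealizable equivariant chain complexes}, J. Pure Appl. Algebra 226 (2022).

\bibitem[Ust12]{Us} Yu.~Ustinovskii, \emph{On almost free torus actions and Horrocks conjecture}, Far Eastern Math. J. 12 (2012).

\bibitem[Van26]{Va} K.~VandeBogert, \emph{Carlsson's conjecture and the generalized total rank conjecture in characteristic two}, arXiv:2607.22844.

\bibitem[Wal17]{Wa} M.~E.~Walker, \emph{Total Betti numbers of modules of finite projective dimension}, Ann. of Math. 186 (2017), 641--646.

\end{thebibliography}

\end{document}
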